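\documentclass[a4paper,oneside,12pt]{amsart}

\usepackage{amssymb}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Randomly perturbed convex billiards]{A Short Proof of Uniform Ergodicity for Randomly Perturbed Convex Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a billiard in a strictly convex table whose reflection angle receives a random error of size $\epsilon$ at each bounce.
Markarian, Rolla, Sidoravicius, Tal and Vares proved that this Markov chain is uniformly ergodic.
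We give a short self-contained proof: until the set of reachable states fills the phase space, its area grows by a fixed amount every two bounces.
The boundary need only be $C^1$.
A separate refinement shows that on $C^2$ tables D\"oblin's condition holds after $O(1/\epsilon)$ bounces, which is the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Random reflection laws model the collisions of a particle with a rough wall.
When the outgoing direction is drawn independently of the incoming one, exponential convergence to equilibrium is known for large classes of tables, see~\cite{Eva01,CPSV09,Fet19}.
Nearly specular reflection is different, because the chain then follows the deterministic billiard closely, and on a smooth table of positive curvature that billiard is not ergodic~\cite{Laz73}.

Markarian, Rolla, Sidoravicius, Tal and Vares~\cite{MRSTV15} showed that an arbitrarily small perturbation of the angle nevertheless gives a uniformly ergodic chain, on every strictly convex $C^2$ table.
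Their proof, the only one we know of, connects nearby states by Poincar\'e recurrence, chains these connections along a grid, and synchronizes the return times.
Nearly tangent states are treated apart, using nested cylinders and the behavior of the differential of the billiard map at the boundary.
For related questions with other perturbations, see~\cite{VM04} on the controllability of twist maps and~\cite{DLG26} on billiards with noise in both position and angle.

In this note all of these steps are replaced by one observation.
Slice the set of states reachable in $n$ bounces into fibers, one for each point of the wall.
The billiard map preserves area, and the perturbation adds area to each fiber that is neither empty nor full.
Such fibers cannot become scarce before the whole space is covered, because any two points of the wall are joined by a chord: once one fiber is full, no fiber is empty at the next bounce.

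We take from~\cite{MRSTV15} the reachable sets and the plan of deriving D\"oblin's condition from reachability and compactness.
The idea of following the area of these sets is also theirs.
In~\cite[Section~6]{MRSTV15} the sets are enlarged by small two-dimensional balls away from the boundary, under the extra hypothesis of positive curvature.
What is new here is the count by fibers, which needs no curvature and no special treatment of the boundary.
The passage from D\"oblin's condition to convergence is classical~\cite[Chapter~16]{MT09}, and we include it.

Section~\ref{sec:model} contains the model and the statements, and Section~\ref{sec:det} the facts we need about the billiard map.
In Section~\ref{sec:markov} we state D\"oblin's condition and deduce Theorem~\ref{thm:main} from it.
The condition is proved in Section~\ref{sec:proof}.
Section~\ref{sec:quant} proves the quantitative Theorem~\ref{thm:quant}, and is not needed for Theorem~\ref{thm:main}.

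\section{Model and results}
\label{sec:model}

Let $D\subset\R^2$ be a bounded strictly convex domain whose boundary $\Gamma$ is a $C^1$ curve.
We scale $\Gamma$ to have length $1$ and parametrize it counterclockwise by arc length, as $q(s)$ with $s\in\R/\Z$.
The phase space is
\[
M=(\R/\Z)\times[0,\pi],
\]
where $(s,\theta)$ stands for a ball leaving $q(s)$ at angle $\theta$ with the oriented tangent.
The billiard map $T\colon M\to M$ gives the state just after the next elastic reflection, and fixes the states with $\theta\in\{0,\pi\}$.
We write $\lambda=\dd s\,\dd\theta$ for Lebesgue measure on $M$, and $\|\mu-\mu'\|=\sup_B|\mu(B)-\mu'(B)|$ for the total variation distance.

\begin{definition*}
Fix $0<\epsilon<\frac\pi2$, and for $u\in[0,\pi]$ let $u^\epsilon$ be the point of $[\epsilon,\pi-\epsilon]$ closest to $u$.
If $Tx=(s,u)$, then $P_\epsilon(x,\cdot)$ is the law of $(s,\theta)$ with $\theta$ uniform on $[u^\epsilon-\epsilon,u^\epsilon+\epsilon]$.
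\end{definition*}

\begin{theorem}
\label{thm:main}
Let $D$ be strictly convex with $C^1$ boundary, and let $0<\epsilon<\frac\pi2$.
Then $P_\epsilon$ has exactly one invariant probability measure $\nu_\epsilon$, and there is $\gamma_\epsilon>0$ such that
\[
\|\mu P_\epsilon^n-\nu_\epsilon\|\le e^{-\gamma_\epsilon n}
\]
for every probability measure $\mu$ on $M$ and every $n\ge2$.
\end{theorem}

For $C^2$ tables this is~\cite[Theorem~1]{MRSTV15}.
The inequality is stated there for all $n$, but the value $n=1$ has to be excluded.
Indeed, $P_\epsilon(x,\cdot)$ is carried by a vertical line, while $\nu_\epsilon=\nu_\epsilon P_\epsilon^2$ is absolutely continuous by Lemma~\ref{lem:two} below, so their distance is~$1$.
For $n=0$ the inequality is trivial.

\begin{theorem}
\label{thm:quant}
Let $D$ be strictly convex with $C^2$ boundary.
There is $k>0$ with the following property.
For each $0<\epsilon<\frac\pi2$ there is $b>0$ such that $P_\epsilon^n(x,\cdot)\ge b\lambda$ for all $x\in M$ and all $n\ge k/\epsilon$.
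\end{theorem}

This improves~\cite[Theorem~2]{MRSTV15}, which asks for $n>2+k/\epsilon^2$ and nowhere vanishing curvature.
The order $1/\epsilon$ is optimal.
In a disc, $T$ preserves $\theta$ and one step of the chain changes it by at most $2\epsilon$, so $n\ge\pi/(2\epsilon)$ is necessary.

\section{Basic properties of the billiard map}
\label{sec:det}

The facts in this section are standard for smooth tables, see~\cite[Section~9.2]{KH95}.
We recall the proof to show that $C^1$ is enough.

A \emph{chord} is a pair $(s,s')$ with $s\le s'\le s+1$, taken modulo integer translations of both entries.
The chords form a compact set $\Sigma$.
For $s<s'<s+1$, let $t=|q(s')-q(s)|\in(0,1)$.
Let $\alpha\in(0,\pi)$ be the angle from the tangent at $s$ to the chord, and $\beta\in(0,\pi)$ the angle from the chord to the tangent at $s'$.
Put $\alpha=\beta=0$ if $s'=s$, and $\alpha=\beta=\pi$ if $s'=s+1$.
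Since $\Gamma$ is $C^1$, both angles are continuous on $\Sigma$, and the reflection law reads $T(s,\alpha)=(s',\beta)$.
Differentiating the direction of $q(s')-q(s)$ gives, for $s<s'<s+1$,
\begin{equation}
\label{eq:der}
\frac{\partial\alpha}{\partial s'}=\frac{\sin\beta}{t}>0,
\qquad
\frac{\partial\beta}{\partial s}=-\frac{\sin\alpha}{t}<0 .
\end{equation}

Consider the probability measures $\sigma(\dd\theta)=\frac12\sin\theta\,\dd\theta$ on $[0,\pi]$ and $m=\dd s\,\sigma(\dd\theta)$ on $M$.
We call $m(B)$ the \emph{area} of $B$.
A \emph{segment} is a subset of $M$ of the form $\{s\}\times(\theta,\theta+\epsilon)$.

\begin{lemma}
\label{lem:T}
The map $T$ has the following properties.
\begin{enumerate}
\item[(a)] It is a homeomorphism of $M$ and preserves $m$.
\item[(b)] For every $s$, the set $T(\{s\}\times[0,\pi])$ projects onto all of $\R/\Z$.
\item[(c)] There is $\delta=\delta(\epsilon)>0$ such that, for every segment $J$, each of $TJ$ and $T^{-1}J$ projects onto an arc of length at least $\delta$.
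\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:der}, the maps $(s,s')\mapsto(s,\alpha)$ and $(s,s')\mapsto(s',\beta)$ are continuous bijections from $\Sigma$ to $M$, hence homeomorphisms.
Changing one variable at a time, we see that both pull $m$ back to
\begin{equation}
\label{eq:chord}
\frac{\sin\alpha\,\sin\beta}{2t}\,\dd s\,\dd s' .
\end{equation}
This gives (a).
Part (b) holds because $s'$ runs over $[s,s+1]$.
For (c), use uniform continuity to choose $\delta$ so that $\alpha$ and $\beta$ change by less than $\epsilon$ when one end of the chord moves by less than $\delta$.
\end{proof}

\section{The Markov chain and its densities}
\label{sec:markov}

From now on we write $P$ for $P_\epsilon$.
Let
\[
w(a)=\frac{\max\{\epsilon-|a|,\,0\}}{2\epsilon^2}.
\]
This function is continuous, and it is positive exactly when $|a|<\epsilon$.
If $Tx=(s,u)$, then the angle drawn by $P(x,\cdot)$ has density at least $w(\theta-u)$ at each $\theta\in[0,\pi]$.

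\begin{lemma}
\label{lem:two}
There is a continuous function $f_2\ge0$ on $M\times M$ such that, for every $x$, the function $f_2(x,\cdot)$ is not identically zero and $P^2(x,\cdot)$ has a density with respect to $\lambda$ that is at least $f_2(x,\cdot)$.
\end{lemma}

\begin{proof}
Let $Tx=(s,u)$, and write the state after the first step as $(s,\alpha(s,s'))$.
By~\eqref{eq:der} and $t<1$, the next position $s'$ has a density, which is at least $w(\alpha-u)\sin\beta$.
Given $s'$, the angle $\theta$ drawn in the second step has a density, which is at least $w(\theta-\beta)$.
So we may take
\[
f_2\bigl(x,(s',\theta)\bigr)=w(\alpha-u)\,\sin\beta\;w(\theta-\beta),
\]
with $\alpha$ and $\beta$ evaluated at $(s,s')$.
This expression vanishes both at $s'=s$ and at $s'=s+1$, so it is continuous on $M\times M$.
It is positive if we choose $s'\in(s,s+1)$ with $|\alpha-u|<\epsilon$ and take $\theta=\beta$.
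\end{proof}

The form of D\"oblin's condition that we need is the following, which for $C^2$ tables is~\cite[Proposition~6]{MRSTV15}.
It is proved in the next section.

\begin{proposition}
\label{pr:doblin}
There are $N\ge2$ and $b>0$ such that $P^N(x,\cdot)\ge b\lambda$ for all $x\in M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $b$, we may assume that $\rho=1-\pi b$ is positive.
Then $P^N(x,\cdot)=b\lambda+\rho P'(x,\cdot)$ for a Markov kernel $P'$.
So $\mu\mapsto\mu P^N$ contracts the complete metric space of probability measures by the factor $\rho<1$, and has a unique fixed point $\nu$.
Since $\nu P$ is also a fixed point, $\nu$ is the unique invariant probability measure of $P$.
As $P$ does not increase distances,
\[
\|\mu P^n-\nu\|\le\rho^{\lfloor n/N\rfloor}.
\]

It remains to deal with small $n$.
We have $\nu=\nu P^N\ge b\lambda$, so both $\nu$ and $P^2(x,\cdot)$ dominate $\min\{b,f_2(x,\cdot)\}\lambda$.
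The mass of this measure is a positive continuous function of $x$, hence at least some $a>0$.
Therefore $\|\mu P^n-\nu\|\le1-a$ for all $\mu$ and all $n\ge2$.
Since $\lfloor n/N\rfloor\ge n/(2N)$ for $n\ge N$, the theorem holds with $\gamma_\epsilon$ defined by $e^{-2N\gamma_\epsilon}=\max\{\rho,1-a\}$.
\end{proof}

\section{Proof of D\"oblin's condition}
\label{sec:proof}

The \emph{fiber} of a set $B\subset M$ over $s$ is $B(s)=\{\theta:(s,\theta)\in B\}$.
It is \emph{full} if it equals $[0,\pi]$, and \emph{partial} if it is neither empty nor full.

\begin{definition*}
For $B\subset M$, let
\[
\Phi B=\{(s,\theta)\in M:\ |\theta-u|<\epsilon\text{ for some }(s,u)\in TB\}.
\]
\end{definition*}

Thus $\Phi^n\{x\}$ is the set of states reachable from $x$ in $n$ bounces with errors smaller than $\epsilon$.
It is a countable union of compact sets, hence Borel.
Note that $\Phi$ preserves inclusions, that $TB\subset\Phi B$, and that $\Phi M=M$.

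\begin{proposition}
\label{pr:cover}
There is $N_0$ such that $\Phi^{N_0}\{x\}=M$ for all $x\in M$.
\end{proposition}

\begin{proof}
Write $A_n=\Phi^n\{x\}$ and $\eta=\sigma([0,\epsilon])$.
Since $TA_{n-1}\subset A_n$, the areas $m(A_n)$ are nondecreasing.

\emph{Step 1. Partial fibers gain area.}
The fiber $A_n(s)$ is the $\epsilon$-neighborhood in $[0,\pi]$ of $F=(TA_{n-1})(s)$.
If it is partial, some $\theta^*\in[0,\pi]$ is at distance exactly $\epsilon$ from $F$.
The open interval between $\theta^*$ and a nearest point of $\overline F$ has length $\epsilon$ and lies in $A_n(s)\setminus F$.
Its $\sigma$-measure is at least $\eta$.
By Fubini's theorem and the invariance of $m$, if the fibers of $A_n$ are partial over an arc of length $\delta$, then
\[
m(A_n)\ge m(TA_{n-1})+\eta\delta=m(A_{n-1})+\eta\delta .
\]

\emph{Step 2. If $n\ge2$ and $A_{n+2}\ne M$, then $A_n$ or $A_{n+1}$ has partial fibers over an arc of length $\delta$.}

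Suppose that no fiber of $A_n$ is full.
The set $A_{n-1}$ contains a segment $J$, and $TJ\subset A_n$.
By Lemma~\ref{lem:T}(c), the fibers of $A_n$ are nonempty over an arc of length $\delta$, so they are partial there.

Suppose now that some fiber of $A_n$ is full.
By Lemma~\ref{lem:T}(b), no fiber of $A_{n+1}$ is empty.
Since $A_{n+2}\ne M$, some segment $J$ misses $TA_{n+1}$, and so $T^{-1}J$ misses $A_{n+1}$.
By Lemma~\ref{lem:T}(c), there is an arc of length $\delta$ over which no fiber of $A_{n+1}$ is full.
These fibers are partial.

\smallskip
The two steps give $m(A_{n+1})\ge m(A_{n-1})+\eta\delta$ whenever $n\ge2$ and $A_{n+2}\neq M$.
Take an integer $j>1/(\eta\delta)$ and $N_0=2j+2$.
If $A_{N_0}\ne M$, we can sum this inequality over $n=2,4,\dots,2j$ and get $m(A_{2j+1})>1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:doblin}]
Starting from the function $f_2$ of Lemma~\ref{lem:two}, define continuous functions on $M\times M$ by
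\[
f_{n+1}\bigl(x,(s,\theta)\bigr)=\int_0^\pi w(\theta-u)\,f_n\bigl(x,T^{-1}(s,u)\bigr)\,\sigma(\dd u).
\]
Then $P^n(x,\cdot)\ge f_n(x,\cdot)\lambda$ for all $n\ge2$, by induction.
Indeed, $\lambda\ge m$, the map $T$ sends $f_n(x,\cdot)\,m$ to $f_n(x,T^{-1}\cdot)\,m$, and the perturbation then moves $u$ to $\theta$ with density at least $w(\theta-u)$.

The integrand above is continuous and nonnegative, so the integral is positive exactly when the integrand is positive somewhere.
That is,
\[
\{f_{n+1}(x,\cdot)>0\}=\Phi\{f_n(x,\cdot)>0\}.
\]
The set $\{f_2(x,\cdot)>0\}$ is nonempty for every $x$.
By Proposition~\ref{pr:cover}, with $N=N_0+2$, the function $f_N$ is positive on the compact set $M\times M$.
Take $b=\min f_N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The optimal number of steps in D\"oblin's condition}
\label{sec:quant}

We now assume that $\Gamma$ is $C^2$ and show that $N_0$ can be taken of order $1/\epsilon$.
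The scheme is the usual one for bounding a diameter by an isoperimetric inequality: grow a set from each of two points until both have area above $\frac12$.
The second case of Lemma~\ref{lem:growth} is a weighted form of the planar Loomis--Whitney inequality~\cite{LW49}.
The positive constants $c,C,K,\tau$ depend only on $D$, and $c,C$ may change from line to line.

Keep the notation $A_n=\Phi^n\{x\}$, and put
\[
v_n=m(A_n),\qquad g_n(s)=\sigma\bigl(A_n(s)\setminus(TA_{n-1})(s)\bigr),
\]
so that $\int g_n\,\dd s=v_n-v_{n-1}$.
We need three elementary estimates.

First, let $d$ be the distance from $s$ to $s'$ in $\R/\Z$.
Then $t\ge cd$, since $q$ is a $C^1$ embedding.
Also $t\sin\alpha\le Cd^2$ and $t\sin\beta\le Cd^2$ by Taylor's formula, since these are the distances from one end of the chord to the tangent line at the other.
Hence the derivatives in~\eqref{eq:der} and the density in~\eqref{eq:chord} are bounded in absolute value by a constant $K$, and we may take $\delta=\epsilon/K$.
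As $A_1$ contains a segment, $A_2$ contains a segment over each point of an arc of length $\delta$.
Thus
\begin{equation}
\label{eq:start}
v_2\ge\eta\delta\ge c\epsilon^3 .
\end{equation}

Second, if $\theta_1\in A_n(s)$ and $\theta_2\notin A_n(s)$, then the point $\theta^*$ of Step~1 can be chosen between $\theta_1$ and $\theta_2$.
The sine is concave on $[0,\pi]$, so
\begin{equation}
\label{eq:gain}
g_n(s)\ge\tfrac\epsilon4\sin\theta^*\ge\tfrac\epsilon4\min\{\sin\theta_1,\sin\theta_2\}.
\end{equation}

Third, since $1-\sqrt{1-h^2}\le h^2$ for $0\le h\le1$, we have
\begin{equation}
\label{eq:cap}
\sigma\{\theta:\sin\theta\le h\}\le h^2\qquad\text{for all }h\ge0 .
\end{equation}

\begin{lemma}
\label{lem:growth}
If $n\ge2$ and $v_{n+2}\le\frac12$, then $v_{n+2}-v_{n-1}\ge c\,\epsilon\,v_n^{3/4}$.
\end{lemma}

\begin{proof}
Choose $\tau\in(0,\frac12]$ such that $\sin\alpha\ge\tau$ and $\sin\beta\ge\tau$ whenever $\frac18\le s'-s\le\frac78$.
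Call a fiber \emph{large} if it contains every $\theta$ with $\sin\theta\ge\tau$.
By~\eqref{eq:cap}, a large fiber has $\sigma$-measure at least $\frac34$.

\emph{Case 1. Some fiber $A_j(s)$ with $j\in\{n,n+1\}$ is large.}
For each $s'\in[s+\frac18,s+\frac78]$, the fiber $A_{j+1}(s')$ contains the angle $\beta(s,s')$, whose sine is at least $\tau$.
Since $v_{j+1}\le\frac12$, the set where $\sigma(A_{j+1}(s'))\ge\frac34$ has length at most $\frac23$.
So~\eqref{eq:gain} gives $g_{j+1}\ge\epsilon\tau/4$ on a set of length at least $\frac34-\frac23$.
Hence $v_{j+1}-v_j\ge\epsilon\tau/48$, which suffices.

\emph{Case 2. No fiber of $A_n$ or $A_{n+1}$ is large.}
For $j\in\{n,n+1\}$ put $h_j=4g_j/(\epsilon\tau)$.
By~\eqref{eq:gain}, we have $\sin\theta\le h_j(s)$ for all $(s,\theta)\in A_j$.
Let
\[
H=\int(h_n+h_{n+1})\,\dd s=\frac{4(v_{n+1}-v_{n-1})}{\epsilon\tau}.
\]
View the points $(s,\alpha)\in A_n$ as chords $(s,s')$.
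Since $(s',\beta)\in A_{n+1}$, they satisfy $\sin\alpha\le h_n(s)$ and $\sin\beta\le h_{n+1}(s')$.
Fix $r>0$.
By~\eqref{eq:cap} and the invariance of $m$, the chords of $A_n$ with $h_n(s)\le r$ or $h_{n+1}(s')\le r$ have total area at most $rH$.
For the remaining chords, each of $s$ and $s'$ lies in a set of length at most $H/r$, so their area is at most $KH^2/r^2$.
Thus $v_n\le rH+KH^2/r^2$, and in particular $H>0$.
Taking $r=H^{1/3}$ gives $v_n\le(1+K)H^{4/3}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By Lemma~\ref{lem:growth}, for each $i\ge1$ the nondecreasing sequence $(v_n)_{n\ge2}$ spends at most $C(1+2^{-i/4}/\epsilon)$ steps in the interval $(2^{-i-1},2^{-i}]$.
By~\eqref{eq:start}, only $i\le C(1+|\log\epsilon|)$ can occur.
Summing over $i$, we find $n_1\le C/\epsilon$ such that $m(\Phi^{n_1}\{x\})>\frac12$ for all $x\in M$.

Let $R(s,\alpha)=(s',\pi-\beta)$ be the map that reverses a chord.
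It is an involution and preserves $m$.
A trajectory run backwards has reflection errors of the same size, so $y\in\Phi^n\{z\}$ if and only if $Rz\in\Phi^n\{Ry\}$.
Given $x,y\in M$, the sets $\Phi^{n_1}\{x\}$ and $R\Phi^{n_1}\{Ry\}$ both have area above $\frac12$, so they share a point $z$.
Then $y\in\Phi^{n_1}\{z\}\subset\Phi^{2n_1}\{x\}$.

Hence Proposition~\ref{pr:cover} holds with $N_0=2n_1$, and Proposition~\ref{pr:doblin} holds with $N=2n_1+2\le k/\epsilon$ for a constant $k$ depending only on $D$.
For $n\ge N$, the measure $P^n(x,\cdot)$ is an average of the measures $P^N(z,\cdot)$, so it also dominates $b\lambda$.
\end{proof}

\end{document}
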